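\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\cpf}{\mathrm{cpf}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}

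\begin{document}

\title[A short proof of the Dybalski--G\'erard criterion]
{A short proof of the Dybalski--G\'erard criterion for asymptotic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Araki-Haag detectors, Haag-Ruelle theory, asymptotic completeness}
\subjclass[2020]{81T05, 81U99}

\begin{abstract}
Dybalski and G\'erard proved that in a Haag-Kastler theory with an isolated
mass shell certain products of particle detectors converge strongly, and that
the ranges of the limits span the multiparticle scattering states. We give an
elementary proof of both statements under their original hypotheses. A product
of detectors is essentially an integral of rank-one operators against a kernel
of polynomial mass, and Cook's method shows that the vectors in this integral
are scattering states up to a rapidly decaying error. This also yields a
formula for the limit. No propagation estimate, symbolic calculus or Buchholz
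bound is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The Haag-Kastler axioms do not guarantee that every state of a massive quantum
field theory is a configuration of particles. The space $\hil^+$ of Haag-Ruelle
scattering states can be smaller than the vacuum Hilbert space $\hil$, for
instance when $\hil$ contains pairs of opposite charges. Dybalski and G\'erard
\cite{DG14b} found a form of asymptotic completeness which survives such
examples. They considered phase space versions
\[
C_t=\int h_t^{\w}(x,y)\,B^*(t,x)B(t,y)\,dxdy
\]
of the detectors of Araki and Haag \cite{AH67}. Their main theorem says that
admissible products $C_{1,t}\cdots C_{n,t}$ converge strongly on an entire
spectral subspace $\one_\De(U)\hil$, whether or not it consists of scattering
states. Together with the vacuum and the one-particle states, the ranges of the
limits span a space $\hil^{\cpf}$, and they showed that $\hil^{\cpf}=\hil^+$.
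Hence a theory is asymptotically complete exactly when $\hil^{\cpf}=\hil$.

The difficult point is convergence on the orthogonal complement of $\hil^+$.
For general $n$ we know of two earlier approaches.

(1) The proof in \cite{DG14b}, which extends the two-particle analysis of
\cite{DG14a}, uses a bound of Buchholz \cite{Bu90} to attach a wave function in
$L^2(\rr^{nd})$ to each state. This function solves a Schr\"odinger equation
with a source. Its asymptotics is obtained from a propagation estimate, which
rests on the Weyl calculus and the sharp G\aa rding inequality. The variant
outlined in \cite{Dy14} also depends on this estimate.

(2) The work closest to ours is that of Dybalski \cite{Dy18}. He treats
momentum-independent detectors in spin systems, and points out that his method
applies to field theory as well. It avoids propagation estimates: for vectors
orthogonal to $\hil^+$ the derivative of the Haag-Ruelle approximants is
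integrated from $t$ to $\infty$. The proof uses Buchholz's bound, the Weyl
calculus, and an infinite series of rank-one operators, indexed by powers of
the momenta, which has to be resummed after the integration. For convergence on
$\hil^+$ and for the spanning property it refers to \cite{AH67,DG14b}. At the
end of \cite[Sect.~4]{Dy18} Dybalski considers a shortcut, namely to offset the
growth of the coefficients by the rapid convergence of the approximants, and
reports that he could not control the series in this way.

This shortcut works if one expands in positions instead. After a momentum cutoff
in the $B_i$, locality and energy-momentum conservation give
\begin{equation}\label{outline}
C_{1,t}\cdots C_{n,t}\one_\De(U)=\e^{\ii tH}\int K_t(\un x,\un y)\,
|\Phi(\un x)\rangle\langle\Phi(\un y)|\,d\un xd\un y\ \e^{-\ii tH}
+O(t^{-\infty}),
\end{equation}
where $\Phi(\un x)=B_1^*(x_1)\cdots B_n^*(x_n)\Om$ and
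$\|K_t\|_{L^1}=O(t^{nd})$. For the configurations which contribute, the $n$
particles in $\Phi(\un x)$ are at distances of order $t$, and after a further
time $s$ of free motion they are at distances of order $t+s$. By Cook's method
$\Phi(\un x)$ therefore differs from a scattering state $\Phi^+(\un x)$ by
$O(t^{-\infty})$, uniformly in $\un x$. So we may replace $\Phi$ by $\Phi^+$ in
both factors of the integrand. What is left is a free observable between a
wave operator and its adjoint, and its limit is found by dominated convergence.

All errors are estimated in operator norm, so $\hil^+$ and its complement need
no separate treatment. They all decay rapidly, so the triangle inequality can
take the place of Buchholz's bound. For suitable symbols the limit has the form
$VV^*$, from which the spanning property is read off. We use three classical
results, each stated below: the energy-momentum transfer relation, the
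non-stationary phase bound for wave packets, and the Haag-Ruelle theorem, which
defines $\hil^+$.

Several ingredients have a history. The factorization through the vacuum in
\eqref{outline} comes from \cite{DG14a,DG14b}. Integration from the detection
time to infinity is the idea of \cite{Dy18}, and uniform Cook estimates on
outgoing states go back to Enss \cite{En78}. Rapid convergence for fixed wave
packets with distinct velocities is due to Hepp \cite{He65}. The functions
$\Phi$ and $\Phi^+$ also occur in the work of Kruse \cite{Kr24}, who uses Mourre
theory to treat a single detector, essentially below the three-particle
threshold.

Section~\ref{framework} fixes the setting and states the two theorems.
Section~\ref{prelim} contains two lemmas of Fourier analysis, and
Section~\ref{uniform} the comparison of $\Phi$ with $\Phi^+$. The theorems are
proved in Sections~\ref{proof-A} and~\ref{proof-B}.

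\section{Framework and results}\label{framework}

The assumptions and definitions in this section are those of \cite{DG14b}.

\subsection{Nets of local observables}
Let $\mco\mapsto\mfa(\mco)\subset B(\hil)$ be an isotonous and local net of von
Neumann algebras over the open bounded subsets of $\rr^{1+d}$, and let $\mfa$
be the $C^*$-algebra it generates. The net is covariant under a strongly
continuous unitary group $U(t,x)=\e^{\ii(tH-x\cdot P)}$. We write $\Sp U$ for
the joint spectrum of $(H,P)$ and $\one_\De(U)$ for the spectral projections.
For a fixed $m>0$ put $\om(p)=(p^2+m^2)^{1/2}$ and
\[
H_m=\{(E,p):E=\om(p)\},\qquad G_{2m}=\{(E,p):E\geq(p^2+4m^2)^{1/2}\}.
\]
We assume that $\Sp U=\{0\}\cup H_m\cup G_{2m}$ and that
$\one_{\{0\}}(U)=|\Om\rangle\langle\Om|$, with $\Om$ cyclic for $\mfa$. The
one-particle space is $\hil_m=\one_{H_m}(U)\hil$.

\subsection{Observables and detectors}
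For $A\in\mfa$ and a Schwartz function $f$ on $\rr^d$ let
\[
A(t,x)=U(t,x)AU(t,x)^*,\qquad A(x)=A(0,x),\qquad A(f)=\int f(x)A(x)\,dx.
\]
One calls $A$ \emph{almost local} if its norm distance from the algebra of the
double cone $\{|t|+|x|<r\}$ decays faster than any power of $r$. Then $A^*$ and
$A(f)$ are almost local too. By locality, two almost local operators satisfy
\begin{equation}\label{comm}
\|[A_1(t,x),A_2(t,y)]\|\leq c_N(1+|x-y|)^{-N}\quad\text{for all }N.
\end{equation}
The \emph{energy-momentum transfer} $\supp\widehat A$ is the support of the
distribution $\int\e^{-\ii(Et-p\cdot x)}A(t,x)\,dtdx$. For Borel sets $\De$ one
has \cite[Thm.~5.3]{Ar82}
\begin{equation}\label{transfer}
A\one_\De(U)\hil\subset\one_{\ov{\De+\supp\widehat A}}(U)\hil.
\end{equation}
We abbreviate $S_A:=\supp\widehat{A^*}=-\supp\widehat A$.

\begin{definition}
$\mcL_0$ is the space of $B\in\mfa$ such that $\supp\widehat B$ is compact and
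disjoint from $\{E\geq|p|\}$, and $(t,x)\mapsto B(t,x)$ is smooth in norm, with
$B$ and all its derivatives almost local. We let $\mcL_m$ be the set of
$B\in\mcL_0$ with $S_B\cap\Sp U\subset H_m$.
\end{definition}

For $h\in C_0^\infty(T^*\rr^d)$ and $t\geq1$ let $h_t^\w$ be the Weyl
quantization of $h(x/t,\xi)$, that is, the operator on $L^2(\rr^d)$ whose
kernel is the Schwartz function
\begin{equation}\label{kernel}
h_t^\w(x,y)=(2\pi)^{-d}\int\e^{\ii(x-y)\cdot\xi}\,
h\Big(\frac{x+y}{2t},\xi\Big)d\xi.
\end{equation}
The \emph{detector} associated with $B\in\mcL_0$ and $h$ is the norm convergent
integral
\begin{equation}\label{detector}
C_t=\int h_t^\w(x,y)\,B^*(t,x)B(t,y)\,dxdy.
\end{equation}

\subsection{Scattering states}
Let $D=-\ii\nabla$, and let $\widehat f$ be the unitary Fourier transform of a
function $f$. We recall the Haag-Ruelle theorem \cite{Ha58,Ru62,He65}; for an
exposition in the present setting see \cite[Sect.~6]{DG14b}.

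\begin{theorem}\label{HR}
For each $n\geq2$ there is a bounded operator
$W_n:\hil_m^{\otimes n}\to\hil$ such that:
\begin{enumerate}
\item $W_n/\sqrt{n!}$ is a partial isometry whose initial space consists of the
symmetric tensors, and $U(t,x)W_n=W_nU(t,x)^{\otimes n}$.
\item If $B_i\in\mcL_m$, the functions $\widehat f_i\in C_0^\infty(\rr^d)$ have
disjoint supports, and
$G_i(s)=\int(\e^{-\ii s\om(D)}f_i)(y)B_i^*(s,y)\,dy$, then
\[
\lim_{s\to\infty}G_1(s)\cdots G_n(s)\Om
=W_n\big(B_1^*(f_1)\Om\otimes\cdots\otimes B_n^*(f_n)\Om\big).
\]
\end{enumerate}
\end{theorem}

We set $\hil_n^+=\Ran W_n$ and $\hil_n^+(\De)=\one_\De(U)\hil_n^+$. The space
$\hil^+$ is the closed span of $\Om$, $\hil_m$ and all the $\hil_n^+$.

\subsection{Results}
Throughout, $n\geq2$, $\un x=(x_1,\dots,x_n)\in\rr^{nd}$ and
$\tilde\om(\un\xi)=\om(\xi_1)+\dots+\om(\xi_n)$. We call $\De$ \emph{small} if
it is an open bounded subset of $\rr^{1+d}$ with $\De\subset G_{2m}$ and
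$(\ov\De-\ov\De)\cap\Sp U=\{0\}$.

\begin{definition}\label{adm-B}
A family $B_1,\dots,B_n\in\mcL_m$ is \emph{$\De$-admissible} if the set
$S=S_{B_1}+\dots+S_{B_n}$ satisfies
\begin{equation}\label{adm}
S\subset\De,\qquad(\ov\De-S)\cap\Sp U\subset\{0\}.
\end{equation}
\end{definition}

\begin{definition}\label{adm-h}
Let $\mathcal B_r=\{\un x:|x_i|<r\text{ for all }i\}$ and
$D_0=\{\un x:x_i=x_j\text{ for some }i\neq j\}$. A symbol in
$C_0^\infty(T^*\rr^{nd})$ is \emph{admissible} if there are a compact set $K$
and $\epsilon>0$ with $K+\mathcal B_\epsilon\subset\mathcal B_1\setminus D_0$,
such that $\nabla\tilde\om(\un\xi)\in K$ and
$|\un x-\nabla\tilde\om(\un\xi)|<\epsilon$ for all $(\un x,\un\xi)$ in its
support.
\end{definition}

The following two theorems are the main results of \cite{DG14b}. We have added
formula \eqref{formula} to the first.

\begin{theorem}\label{thm-A}
Let $\De$ be small and let $B_1,\dots,B_n$ be $\De$-admissible. Let
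$h_i\in C_0^\infty(T^*\rr^d)$ be such that $h_1\otimes\cdots\otimes h_n$ is
admissible, and let $C_{i,t}$ be the detector associated with $B_i$ and $h_i$.
Then
\[
Q_n^+(\De)=\slim_{t\to\infty}C_{1,t}\cdots C_{n,t}\one_\De(U)
\]
exists, and its range lies in $\hil_n^+(\De)$. More precisely, with
$h_i^+(\xi)=h_i(\nabla\om(\xi),\xi)$ and the bounded operator
$V:L^2(\rr^{nd})\to\hil$ defined in \eqref{def-V} below,
\begin{equation}\label{formula}
Q_n^+(\De)=V\big(h_1^+(D)\otimes\cdots\otimes h_n^+(D)\big)V^*.
\end{equation}
\end{theorem}

Let $\hil_n^\cpf(\De)$ be the closed span of the ranges of $Q_n^+(\De)$, for all
choices of $B_i$ and $h_i$ allowed in Thm.~\ref{thm-A}. The `charged particles
free' subspace $\hil^\cpf$ is the closed span of $\Om$, $\hil_m$ and the spaces
$\hil_n^\cpf(\De)$ with $n\geq2$ and $\De$ small.

\begin{theorem}\label{thm-B}
For every small $\De$ one has $\hil_n^\cpf(\De)=\hil_n^+(\De)$. Moreover
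$\hil^\cpf=\hil^+$.
\end{theorem}

\section{Preliminaries}\label{prelim}

We write $O(t^{-\infty})$ for a quantity whose norm is at most $c_Nt^{-N}$ for
all $N$ and all $t\geq1$. The projections of $T^*\rr^d$ onto position and
momentum space are $\pi_x$ and $\pi_\xi$.

\subsection{Weyl kernels}
All we need to know about $h_t^\w$ can be read off from its kernel.

\begin{lemma}\label{weyl}
Let $h\in C_0^\infty(T^*\rr^d)$.
\begin{enumerate}
\item The kernel \eqref{kernel} has $L^1$ norm $O(t^d)$. If $X$ is an open set
containing $\pi_x\supp h$, its $L^1$ norm on the complement of $tX\times tX$ is
$O(t^{-\infty})$.
\item If $\chi\in C_0^\infty(\rr^d)$ equals $1$ near $\pi_\xi\supp h$, the
kernel of $h_t^\w-\chi(D)h_t^\w\chi(D)$ is $O(t^{-\infty})$ in $L^1$ and in
$L^2$.
\item The operators $T_t=\e^{\ii t\om(D)}h_t^\w\e^{-\ii t\om(D)}$ are uniformly
bounded and converge strongly to $h^+(D)$, where
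$h^+(\xi)=h(\nabla\om(\xi),\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel vanishes unless $(x+y)/2t\in\pi_x\supp h$, and it is bounded by
$c_N(1+|x-y|)^{-N}$. On the part of its support outside $tX\times tX$ we have
$|x-y|\geq ct$ for some $c>0$.

(2) Let $\tilde h(\eta,\xi)=(2\pi)^{-d}\int\e^{-\ii\eta\cdot x}h(x,\xi)\,dx$, a
Schwartz function. In momentum space $h_t^\w$ has the kernel
\begin{equation}\label{mom}
t^d\,\tilde h\big(t(p-q),(p+q)/2\big).
\end{equation}
The kernel of the difference is \eqref{mom} times $1-\chi(p)\chi(q)$. On its
support $(p+q)/2\in\pi_\xi\supp h$, and hence $|p-q|\geq c>0$. So each of its
Schwartz seminorms is $O(t^{-\infty})$, and the same then holds in position
space.

(3) Substituting $q=p-\eta/t$ in \eqref{mom} we get
\[
\widehat{T_tu}(p)=\int\tilde h\Big(\eta,p-\frac{\eta}{2t}\Big)\,
\e^{\ii t(\om(p)-\om(p-\eta/t))}\,\widehat u\Big(p-\frac\eta t\Big)\,d\eta.
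\]
The norm of the integrand in $L^2(dp)$ is at most
$\sup_\xi|\tilde h(\eta,\xi)|\,\|u\|$, which is integrable in $\eta$. For each
$\eta$ the integrand tends in $L^2(dp)$ to
$\tilde h(\eta,p)\e^{\ii\eta\cdot\nabla\om(p)}\widehat u(p)$. Now apply
dominated convergence and Fourier inversion.
\end{proof}

\subsection{Auxiliary maps}
Let $B\in\mcL_m$. By \eqref{transfer} we have $B\Om=0$ and
$B^*\Om\in\one_{S_B}(U)\hil\subset\hil_m$. The next lemma is standard, cf.\
\cite{BF82}.

\begin{lemma}\label{one-particle}
The spectral measure of $P$ in the vector $B^*\Om$ has a bounded density.
Hence
\begin{equation}\label{def-b}
bf:=B^*(f)\Om=(2\pi)^{d/2}\widehat f(P)B^*\Om
\end{equation}
extends to a bounded map $b:L^2(\rr^d)\to\one_{S_B}(U)\hil$. Its range contains
$B^*\Om$, and $\varphi(P)b=b\varphi(D)$ for bounded Borel functions $\varphi$.
\end{lemma}

\begin{proof}
The Fourier transform of the measure is
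$(B^*\Om|\e^{-\ii x\cdot P}B^*\Om)=(\Om|[B,B^*(x)]\Om)$, which is integrable by
\eqref{comm}. The rest follows from \eqref{def-b} and the compactness of $S_B$.
\end{proof}

For a $\De$-admissible family $B_1,\dots,B_n$, with corresponding maps $b_i$,
we define
\begin{equation}\label{def-V}
V=W_n(b_1\otimes\cdots\otimes b_n).
\end{equation}
Since $H=\om(P)$ on $\hil_m$ and $S\subset\De$, Thm.~\ref{HR}~(1) gives
\begin{equation}\label{prop-V}
\e^{\ii tH}V=V\e^{\ii t\tilde\om(D)},\qquad\Ran V\subset\hil_n^+(\De).
\end{equation}

\section{A uniform Haag-Ruelle estimate}\label{uniform}

We keep the family $B_1,\dots,B_n$. Fix $\delta>0$, positions $a_i\in\rr^d$ and
velocities $v_i\in\rr^d$ such that
\begin{equation}\label{outgoing}
|t(a_i-a_j)+s(v_i-v_j)|\geq3\delta(t+s)\qquad
\text{for all }t,s\geq0\text{ and }i\neq j.
\end{equation}
Let $X_i$ and $Y_i$ be the open balls of radius $\delta$ around $a_i$ and
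$v_i$, and let $X=X_1\times\cdots\times X_n$. Then
\begin{equation}\label{separation}
\dist(tX_i+sY_i,\,tX_j+sY_j)\geq\delta(t+s),\qquad i\neq j.
\end{equation}
Let $\chi_i\in C_0^\infty(\rr^d)$ be real functions with
$\nabla\om(\supp\chi_i)\subset Y_i$. Put
\[
g_i^x(y)=(2\pi)^{-d}\int\e^{\ii p\cdot(y-x)}\chi_i(p)\,dp,\qquad
A_i^*=B_i^*(g_i^0).
\]
The operators $A_i$ are almost local and $A_i^*(x)=B_i^*(g_i^x)$. We compare
the two bounded $\hil$-valued functions
\[
\Phi(\un x)=A_1^*(x_1)\cdots A_n^*(x_n)\Om,\qquad
\Phi^+(\un x)=V\big(g_1^{x_1}\otimes\cdots\otimes g_n^{x_n}\big).
\]

\begin{proposition}\label{key}
$\sup_{\un x\in tX}\|\Phi(\un x)-\Phi^+(\un x)\|=O(t^{-\infty})$.
\end{proposition}

\begin{proof}
Let $t\geq1$, $\un x\in tX$ and $s\geq0$. No constant below depends on $t$,
$\un x$ or $s$. Set
\[
f_{i,s}=\e^{-\ii s\om(D)}g_i^{x_i},\qquad
G_i(s)=\int f_{i,s}(y)B_i^*(s,y)\,dy,\qquad
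\Psi_s=G_1(s)\cdots G_n(s)\Om.
\]
Then $\Psi_0=\Phi(\un x)$. The $Y_i$ are disjoint, hence so are the supports of
the $\chi_i$, and Thm.~\ref{HR}~(2) gives $\Psi_s\to\Phi^+(\un x)$ as
$s\to\infty$. The vector $G_i(s)\Om=\e^{\ii sH}b_if_{i,s}=b_ig_i^{x_i}$ does
not depend on $s$. Thus the derivative
\[
\dot G_i(s)=\int\big(\partial_sf_{i,s}(y)\,B_i^*(s,y)
+f_{i,s}(y)\,\partial_sB_i^*(s,y)\big)\,dy
\]
annihilates $\Om$. Commuting it to the right in the Leibniz rule, we obtain
\begin{equation}\label{cook}
\|\partial_s\Psi_s\|\leq\sum_{i<j}\|[\dot G_i(s),G_j(s)]\|
\prod_{l\neq i,j}\|G_l(s)\|.
\end{equation}

We use the non-stationary phase bound
\cite[Thm.~XI.14 and its Corollary]{RS79}: if
$\widehat u\in C_0^\infty(\rr^d)$ and $Y$ is an open set containing
$\nabla\om(\supp\widehat u)$, then
\[
|(\e^{-\ii s\om(D)}u)(y)|\leq c_N(1+|y|+s)^{-N}\qquad
\text{for }y\notin sY\text{ and all }N.
\]
The left side is also bounded uniformly in $s$ and $y$. So for bounded $Y$ it
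is everywhere at most $c_N'(1+\dist(y,sY))^{-N}$. We apply this with $Y=Y_i$ to
$u=g_i^0$ and $u=\om(D)g_i^0$, and translate by $x_i\in tX_i$. This gives
\begin{equation}\label{packet}
|f_{i,s}(y)|+|\partial_sf_{i,s}(y)|\leq c_N\,\rho_i(y)^{-N},\qquad
\rho_i(y):=1+\dist(y,tX_i+sY_i).
\end{equation}
Since $tX_i+sY_i$ is a ball of radius $\delta(t+s)$, we have
$\int\rho_i^{-d-1}dy\leq c(t+s)^d$. In particular $\|G_i(s)\|\leq c(t+s)^d$.
For $i\neq j$, \eqref{separation} and the triangle inequality give
\[
\rho_i(y)\,(1+|y-z|)\,\rho_j(z)\geq\delta(t+s)\qquad\text{for all }y,z.
\]
Together with \eqref{comm} and \eqref{packet} this yields
\[
\|[\dot G_i(s),G_j(s)]\|\leq c_N\int
\frac{dydz}{\rho_i(y)^{N+d+1}(1+|y-z|)^N\rho_j(z)^{N+d+1}}
\leq c_N'(t+s)^{2d-N}.
\]
By \eqref{cook}, $\|\partial_s\Psi_s\|\leq c_N(t+s)^{nd-N}$ for every $N$.
Integration over $s\in[0,\infty)$ finishes the proof.
\end{proof}

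\section{Proof of Thm.~\ref{thm-A}}\label{proof-A}

Let $T_{i,t}=\e^{\ii t\om(D)}h_{i,t}^\w\e^{-\ii t\om(D)}$. We will show that, in
operator norm,
\begin{equation}\label{asymptotics}
C_{1,t}\cdots C_{n,t}\one_\De(U)
=V(T_{1,t}\otimes\cdots\otimes T_{n,t})V^*+O(t^{-\infty}).
\end{equation}
The existence of the limit and formula \eqref{formula} then follow from
Lemma~\ref{weyl}~(3), and the statement on the range from \eqref{prop-V}.

\smallskip\noindent\emph{Step 1: Localization of the symbols.}
Take any points $(a_i,\xi_i)\in\supp h_i$ and put $v_i=\nabla\om(\xi_i)$. By
Def.~\ref{adm-h} the open balls of radius $\epsilon$ around the $v_i$ are
disjoint, and $|\un a-\un v|<\epsilon$. Hence for $i\neq j$
\[
|v_i-v_j|\geq2\epsilon,\qquad|a_i-v_i|+|a_j-v_j|\leq\sqrt2\,\epsilon,
\]
so \eqref{outgoing} holds with $3\delta=(2-\sqrt2)\epsilon$. The compact set
$\supp h_i$ is covered by finitely many of the open sets
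$\{|x-a_i|<\delta,\ |\nabla\om(\xi)-v_i|<\delta\}$, and \eqref{asymptotics} is
linear in each $h_i$. By partitions of unity we may therefore assume that
\[
\pi_x\supp h_i\subset X_i,\qquad\nabla\om(\pi_\xi\supp h_i)\subset Y_i,
\]
with $X_i,Y_i$ as in Section~\ref{uniform}. We choose the functions $\chi_i$ of
that section equal to $1$ near $\pi_\xi\supp h_i$. Since $\chi_i(D)$ is
self-adjoint and acts by convolution with $g_i^0$,
\begin{equation}\label{expansion}
\chi_i(D)h_{i,t}^\w\chi_i(D)
=\int h_{i,t}^\w(x,y)\,|g_i^x\rangle\langle g_i^y|\,dxdy.
\end{equation}
The norm of an integral of the form \eqref{detector} is at most $\|B\|^2$ times
the $L^1$ norm of its kernel. So $\|C_{i,t}\|=O(t^d)$, and by
Lemma~\ref{weyl}~(2) we may replace the kernel in $C_{i,t}$ by that of
\eqref{expansion}, at the cost of an error $O(t^{-\infty})$. Using
$B_i^*(g_i^x)=A_i^*(x)$ and then Lemma~\ref{weyl}~(1), we find
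\begin{equation}\label{cut}
\e^{-\ii tH}C_{i,t}\e^{\ii tH}
=\int_{tX_i\times tX_i}h_{i,t}^\w(x,y)\,A_i^*(x)A_i(y)\,dxdy+O(t^{-\infty}).
\end{equation}

\smallskip\noindent\emph{Step 2: The integrand.}
By \eqref{transfer} and the second condition in \eqref{adm}, the operator
$B_n(y_n)\cdots B_1(y_1)\one_\De(U)$ has range in $\mathbb C\Om$. By the first
condition, $B_1^*(y_1)\cdots B_n^*(y_n)\Om\in\one_\De(U)\hil$. Both properties
pass to the $A_i$, which are integrals of translates of the $B_i$. Hence
\[
A_n(y_n)\cdots A_1(y_1)\one_\De(U)=|\Om\rangle\langle\Phi(\un y)|.
\]
Let $\un x,\un y\in tX$. By \eqref{separation} with $s=0$, points with
different indices are at least $\delta t$ apart, so the corresponding operators
commute up to $O(t^{-\infty})$. Therefore, uniformly in $\un x,\un y\in tX$,
\begin{equation}\label{integrand}
\begin{split}
&A_1^*(x_1)A_1(y_1)\cdots A_n^*(x_n)A_n(y_n)\one_\De(U)\\
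&\qquad=A_1^*(x_1)\cdots A_n^*(x_n)\,A_n(y_n)\cdots A_1(y_1)\one_\De(U)
+O(t^{-\infty})\\
&\qquad=|\Phi(\un x)\rangle\langle\Phi(\un y)|+O(t^{-\infty})\\
&\qquad=|\Phi^+(\un x)\rangle\langle\Phi^+(\un y)|+O(t^{-\infty}).
\end{split}
\end{equation}
The last equality is Prop.~\ref{key}.

\smallskip\noindent\emph{Step 3: Integration.}
The kernel $K_t(\un x,\un y)=\prod_ih_{i,t}^\w(x_i,y_i)$ has $L^1$ norm
$O(t^{nd})$, of which only $O(t^{-\infty})$ lies outside $tX\times tX$. We
multiply the $n$ relations \eqref{cut}, insert \eqref{integrand}, and extend
the integral to all of $\rr^{2nd}$. This gives
\[
\e^{-\ii tH}C_{1,t}\cdots C_{n,t}\one_\De(U)\e^{\ii tH}
=\int K_t(\un x,\un y)\,|\Phi^+(\un x)\rangle\langle\Phi^+(\un y)|\,
d\un xd\un y+O(t^{-\infty}).
\]
By \eqref{expansion} and Lemma~\ref{weyl}~(2) the integral equals
\[
V\Big(\bigotimes_{i=1}^n\chi_i(D)h_{i,t}^\w\chi_i(D)\Big)V^*
=V\Big(\bigotimes_{i=1}^nh_{i,t}^\w\Big)V^*+O(t^{-\infty}).
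\]
Conjugating with $\e^{\ii tH}$ and using \eqref{prop-V}, we arrive at
\eqref{asymptotics}. \qed

\begin{remark}
Admissibility of the symbol was used only to obtain \eqref{outgoing}. By
compactness, Thm.~\ref{thm-A} therefore holds whenever, for all
$(a_i,\xi_i)\in\supp h_i$, the velocities $\nabla\om(\xi_i)$ are distinct and
the points $a_i+s\nabla\om(\xi_i)$ are distinct at every time $s\geq0$.
\end{remark}

\section{Proof of Thm.~\ref{thm-B}}\label{proof-B}

We localize in energy-momentum space as in \cite[Sect.~7]{DG14b}, and then read
off the range of $Q_n^+(\De)$ from \eqref{formula}.

\smallskip\noindent\emph{Step 1: Reduction to a local statement.}
Let $O\subset\{E>0\}$ be an open set with $O\cap\Sp U\subset H_m$. Then
\begin{equation}\label{total}
\{B^*\Om:B\in\mcL_m,\ S_B\subset O\}\quad\text{is total in }\one_O(U)\hil.
\end{equation}
Indeed, let $A$ be a local operator and $\varphi\in C_0^\infty(O)$. Write
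$\varphi(E,p)=\int\e^{\ii(Et-p\cdot x)}f(t,x)\,dtdx$ and put
$B^*=\int f(t,x)A(t,x)\,dtdx$. Then $B\in\mcL_m$, $S_B\subset O$ and
$B^*\Om=\varphi(H,P)A\Om$, so \eqref{total} follows from the cyclicity of
$\Om$.

Let $F$ be the joint spectral measure of the $n$ one-particle energy-momentum
operators on $\hil_m^{\otimes n}$. By \eqref{total} and
Lemma~\ref{one-particle}, the spectral measure of $P$ on $\hil_m$ is absolutely
continuous. Hence $F$ is carried by the set $\Sigma$ of $n$-tuples
$(\tilde p_1,\dots,\tilde p_n)$ of distinct points of $H_m$. By
Thm.~\ref{HR}~(1),
\begin{equation}\label{spectral}
\hil_n^+(\De)=\Ran W_nF(\Sigma_\De),\qquad
\Sigma_\De:=\{(\tilde p_1,\dots,\tilde p_n)\in\Sigma:
\tilde p_1+\dots+\tilde p_n\in\De\}.
\end{equation}
Thm.~\ref{thm-A} gives $\hil_n^\cpf(\De)\subset\hil_n^+(\De)$. Every open cover
of $\Sigma_\De$ has a countable subcover, so for the converse it is enough to
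find, around each point of $\Sigma_\De$, an open set
$O_1\times\cdots\times O_n$ with
\begin{equation}\label{local}
W_n\big(\one_{O_1}(U)\hil_m\otimes\cdots\otimes\one_{O_n}(U)\hil_m\big)
\subset\hil_n^\cpf(\De).
\end{equation}

\smallskip\noindent\emph{Step 2: Choice of the detectors.}
Fix a point of $\Sigma_\De$ and write $\tilde p_i=(\om(p_i),p_i)$. The map
$\nabla\om$ is a diffeomorphism of $\rr^d$ onto the open unit ball. So for some
$\epsilon>0$ the balls of radius $2\epsilon$ around the points
$v_i=\nabla\om(p_i)$ are disjoint and lie in the open unit ball. Take
$\phi\in C_0^\infty(\{|x|<\epsilon/\sqrt n\})$ equal to $1$ near $0$, and set
\[
h_i(x,\xi)=\phi(x-\nabla\om(\xi))\,\phi(\nabla\om(\xi)-v_i).
\]
Then $h_1\otimes\cdots\otimes h_n$ is admissible, with
$K=\prod_i\{|v-v_i|\leq\epsilon\}$, and $h_i^+=1$ near $p_i$. Choose open
neighbourhoods $O_i\subset\{E>0\}$ of the $\tilde p_i$ such that
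\[
O_i\cap\Sp U\subset H_m,\qquad O_1+\dots+O_n\subset\De,\qquad
h_i^+(p)=1\ \text{ for }(E,p)\in O_i.
\]
Since $\De$ is small, every family $B_i\in\mcL_m$ with $S_{B_i}\subset O_i$ is
$\De$-admissible. For such a family $b_ih_i^+(D)=h_i^+(P)b_i=b_i$, so
\eqref{formula} becomes
\[
Q_n^+(\De)=VV^*.
\]
The ranges of $VV^*$ and $V$ have the same closure. By
Lemma~\ref{one-particle}, $\hil_n^\cpf(\De)$ therefore contains
$W_n(B_1^*\Om\otimes\cdots\otimes B_n^*\Om)$. Varying the $B_i$ and using
\eqref{total}, we obtain \eqref{local}. Thus $\hil_n^\cpf(\De)=\hil_n^+(\De)$.

\smallskip\noindent\emph{Step 3: Variation of $\De$.}
For a point of $\Sigma$ the Euclidean vectors $(m,p_i)$ are not parallel, so
the triangle inequality gives $\sum_i\om(p_i)>(n^2m^2+|\sum_ip_i|^2)^{1/2}$.
Hence $\tilde p_1+\dots+\tilde p_n$ lies in an open ball $\De\subset G_{2m}$ of
diameter less than $m$, and such a ball is small. Countably many of the
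corresponding sets $\Sigma_\De$ cover $\Sigma$. By \eqref{spectral}, the spaces
$\hil_n^+(\De)$ with $\De$ small span a dense subspace of $\hil_n^+$.
Consequently $\hil^\cpf=\hil^+$. \qed

\end{document}
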